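# Information without News: Near-Optimal Persuasion for Medical Test-Avoiders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A patient who fears bad news may refuse every test for a given disease. I show that this obstacle largely disappears when many independent conditions are tested together. Suppose there are $n$ conditions and the patient's feelings depend on his expectations of $k$ arbitrary statistics of his health. Standard anticipatory utility has $k=1$. For generic payoffs, any condition-by-condition policy that persuades a patient without such feelings can be reproduced, on all but $O(\sqrt{nk})$ conditions in expectation, by a test whose result never moves these expectations. The patient accepts this test however anxious he is, and the rate cannot be improved. If the doctor only wants the conditions that are present to be treated, the expected number left untreated is $O(k)$, regardless of $n$. Both guarantees survive when the patient's feelings are his private information. For correlated conditions and $k=1$, I determine the worst-case expected number of mistaken decisions to within one half.

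> *"Tell all the truth but tell it slant"*
> Emily Dickinson

## 1 Introduction

A medical result tells a patient what to do, and it also tells him how well his life is going to go. He may want the first piece of information and dread the second. With a single disease the two are hard to separate, because a recommendation to start treatment is itself bad news.

Chen (2024) works out what a doctor can achieve in that situation. She warns some patients and comforts others. The right choice depends on the patient's anticipatory utility, comfort requires dynamic commitment, and some patients cannot be persuaded at all. His analysis raises a general question. How much of the value of medical information must be lost because people do not want to hear it?

This paper answers the question for a patient who faces many decisions, as in a genetic panel or a general health screening. An example shows why the number of decisions matters.

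Each of several independent conditions is present with probability $1/2$. A condition that is present and untreated costs $1$. Treatment removes this loss and costs $2/3$. At belief $\pi$, a condition therefore costs $\min\{\pi,2/3\}$. The patient evaluates his expected total payoff $v$ through $\phi(v)=-e^{-12v}$.

The function $e^{12\min\{\pi,2/3\}}$ lies strictly above its tangent at $1/2$ whenever $\pi\ne1/2$. Hence he refuses every informative test of one condition. His expected utility factors across conditions, so he also refuses every collection of such tests.

Now take two conditions and offer a test that names one of them. It names the one that is present if exactly one is, and chooses at random otherwise. The named condition has posterior $3/4$ and is treated. The other has posterior $1/4$. After either message, the expected loss falls from $1$ to $11/12$. The patient accepts, and so would a patient with any other increasing $\phi$.

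This example relies on symmetry and on a simple form of worry. I show that neither is needed. Call a test *neutral* for some statistics of the state if no result changes their expectations. The statistics may be arbitrary functions of all $n$ conditions, with arbitrarily large stakes. There are three results.

1. **General persuasion.** For any $k$ statistics, a neutral test reproduces the doctor's unconstrained optimum on all but $O(\sqrt{nk})$ conditions. The doctor and the patient may disagree about treatment, and the patient best responds exactly. A matching lower bound shows that the worst-case loss per decision is of order $\sqrt{k/n}$.
2. **Diagnosis.** In the many-condition version of Chen's diagnostic model, the doctor loses only $O(k)$ treatments. For a patient with standard anticipatory utility, the total health loss stays bounded as the panel grows.
3. **Correlation.** For any prior on binary conditions, the worst-case number of mistakes caused by one statistic equals a concentration-of-measure constant of the prior, up to an additive $1/2$.

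None of the upper bounds depends on how intense the patient's fear is. His feelings enter only through the number of expectations that they track.

### 1.1 Literature

Preferences over beliefs follow Kreps and Porteus (1978) and Caplin and Leahy (2001). Kőszegi (2003) applies them to patients who avoid doctors. Caplin and Eliaz (2003), Schweizer and Szech (2018) and Chen (2024) design tests for a single disease. Lipnowski and Mathevet (2018) study optimal disclosure for a given belief-based utility. I bound the loss uniformly over all such utilities that depend on a given number of expectations.

The closest idea comes from cheap talk. Chakraborty and Harbaugh (2007, 2010) show that comparisons across issues can be informative while leaving the sender's payoff unchanged. They obtain nearly full revelation with many symmetric issues or with linear preferences. The two-condition test above is one of their comparisons. Jackson and Sonnenschein (2007) overcome incentive constraints by linking many decisions through quotas. A quota controls an empirical frequency. Here the test must hold arbitrary statistics exactly fixed while respecting obedience constraints that may bind.

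Neutrality is also a privacy requirement. Strack and Yang (2024) characterize the signals that are independent of a protected variable, and Xu and Zhao (2025) characterize signals under restrictions on a posterior mean. Independence is too strong for my purpose. A generic real statistic determines a finite state, so a signal independent of it is useless. Le Treust and Tomala (2019), Babichenko, Talgam-Cohen and Zabarnyi (2021) and Doval and Skreta (2024) develop the general theory of constrained persuasion. I am not aware of earlier bounds on the cost of arbitrary mean constraints over many decisions.

The proofs use the partition theorem of Yao and Yao (1985), the bounded-differences inequality (McDiarmid, 1989) and the sequential coupling of Marton (1986). Splitting a measure into thin pieces while preserving finitely many integrals is the idea behind localization in convex geometry (Gromov and Milman, 1987; Lovász and Simonovits, 1993). Lemma 3 is a counterpart for finite product spaces. Its dual formulation was suggested by the waist theorem of Gromov (2003).

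Section 2 sets out the model, and Section 3 gives the main result. Section 4 treats diagnosis, Section 5 treats correlation, and Section 6 concludes. The Appendix contains the proofs.

## 2 The Model

### 2.1 Economic Environment

A patient ("he") consults a doctor ("she") about $n$ conditions. Condition $i$ has a state $\theta_i$ in a finite set $\Theta_i$. The profile $\theta\in\Theta=\prod_i\Theta_i$ has common prior $\mu_0$. Until Section 5, the $\theta_i$ are independent. They need not be identically distributed.

**Decisions.** For each condition the patient chooses an action $a_i$ from a finite set. This gives him a material payoff $u_i(a_i,\theta_i)\in[0,1]$ and gives the doctor $w_i(a_i,\theta_i)\in[0,1]$. The doctor maximizes the expectation of $\sum_i w_i$.

**Tests.** A test is a finite-valued message $M$ jointly distributed with $\theta$. It induces the posterior $\mu_M$.

**The timeline.** At date 1 the doctor commits to a test, and the patient accepts or refuses it. If he refuses, he learns nothing. At date 2 he chooses each $a_i$ to maximize the expectation of $u_i$. Ties are resolved in the doctor's favor.

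Let $W^*$ be the doctor's best payoff when the patient accepts every test. Each action depends only on the belief about its own condition. Hence $W^*$ is attained by solving $n$ separate persuasion problems as in Kamenica and Gentzkow (2011).

### 2.2 Preferences

At date 1 the patient attaches utility $U(\mu)$ to belief $\mu$. He accepts $M$ if and only if
$$\mathbb E\,U(\mu_M)\ge U(\mu_0).$$

**Definition 1 (Neutral tests).** A test $M$ is *neutral* for $T:\Theta\to\mathbb R^k$ if $\mathbb E[T\mid M]=\mathbb E[T]$ after every message.

**Definition 2 (Order of avoidance).** The patient has *order at most* $k$ if there is some $T:\Theta\to\mathbb R^k$ such that he accepts every test that is neutral for $T$.

Throughout, $k\ge1$. Every $U$ has finite order, and the usual specifications have small order.

**Anticipatory utility.** As in Kőszegi (2003) and Chen (2024), let
$$U(\mu)=\phi\Big(\max_a\ \mathbb E_\mu\Big[h(\theta)+\sum_i\beta_iu_i(a_i,\theta_i)\Big]\Big).\tag{1}$$
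Here $\phi$ is increasing and $\beta_i>0$. The arbitrary function $h$ is the part of his prospects that he cannot change, including interactions among diseases.

This patient has order at most $1$. Let $T$ be the term in square brackets, evaluated at an action profile that is optimal under the prior. After any message of a neutral test, that profile still yields $\mathbb E[T]$. Thus $U(\mu_M)\ge U(\mu_0)$ after *every* message, whatever $\phi$ is.

**Several sources of emotion.** Let $v(\mu)=\max_a\mathbb E_\mu\sum_iu_i(a_i,\theta_i)$, and let
$$U(\mu)=v(\mu)+\Phi(\mathbb E_\mu T),\qquad T:\Theta\to\mathbb R^k,\tag{2}$$
for any function $\Phi$. Since $v$ is convex, this patient has order at most $k$. Anxiety that depends on the mean and variance of a health index has $k=2$. Any feeling about the distribution of a state-determined outcome with $k+1$ values has order at most $k$.

Let $W(U)$ be the supremum of the doctor's payoff over the tests that $U$ accepts. The *price of avoidance* is
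$$L_k=\sup\{W^*-W(U):U\text{ has order at most }k\}.$$

**Remark 1 (Outside option).** In Chen (2024), a patient who refuses the test cannot be treated. For preferences (1) this lowers the value of refusing, so the tests constructed below remain acceptable.

## 3 Persuasion with Neutral Tests

### 3.1 Incentive Constraints

The doctor must persuade the patient to take the test and then to act on it. Neutrality is sufficient for the first task. In the worst case it is also necessary. Let $W_T$ be the supremum of her payoff over tests that are neutral for $T$.

**Lemma 1 (Participation).** *For any prior,*
$$L_k=\sup_{T:\Theta\to\mathbb R^k}(W^*-W_T).$$
*The value of $L_1$ is unchanged if patients are restricted to the form (1), with any one fixed increasing and strictly concave $\phi:\mathbb R\to\mathbb R$.*

*Proof.* See Appendix A.1.

For the second task I need a nondegeneracy condition. A *separate policy* specifies, for each $i$, a finite-valued signal $x_i$ about $\theta_i$ and a recommendation $a_i^*(x_i)$. The pairs $(\theta_i,x_i)$ are independent across $i$. For a realization $x_i$ and another action $a$, write
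$$\Delta_a(\theta_i)=u_i(a_i^*(x_i),\theta_i)-u_i(a,\theta_i).$$

**Definition 3 (Margin).** A separate policy has *margin* $\gamma\in(0,1]$ if, for each $i$ and each realization $x_i$ with posterior $\rho$, there is a function $g:\Theta_i\to[0,1]$ such that
$$\mathbb E_\rho[\Delta_a]\ge0\quad\text{and}\quad\mathbb E_\rho[g\Delta_a]\ge\gamma\qquad\text{for all }a\ne a_i^*(x_i).$$

The first inequality is obedience, and it may bind. The second says that some further evidence would make the recommendation strictly optimal. It is a quantitative form of the strong potentially-unique-best-response property of Lipnowski, Ravid and Shishkin (2024).

Their genericity argument applies here. Fix an action $a^*$ and a set of states $S$, and consider
$$\max_{b\in\Delta(S)}\ \min_{a\ne a^*}\ \mathbb E_b[u_i(a^*,\cdot)-u_i(a,\cdot)].$$
Adding a constant to $u_i(a^*,\cdot)$ shifts this number by that constant, so it is nonzero for almost every $u_i$. If $a^*$ is optimal at a posterior $\rho$ with support $S$, the number is then positive, and $g$ can be taken proportional to $b/\rho$.

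Hence, for almost all payoffs, every obedient separate policy has a positive margin. If the conditions are drawn from a fixed finite list of such problems, an optimal policy has a margin that does not depend on $n$.

### 3.2 Main Result: The Square-Root Law

**Proposition 1 (Neutral replication).** *Fix a separate policy with margin $\gamma$ and any $T:\Theta\to\mathbb R^k$. There is a test $M$, jointly distributed with $(\theta,x)$, that is neutral for $T$ and satisfies*
$$\mathbb E\,\#\{i:\ a_i^*(x_i)\text{ is not the unique optimal action at }\mu_M\}\le\frac{70}{\gamma}\sqrt{nk}.$$

*Proof.* See Appendix A.3.

The bound does not involve the size or form of $T$, and the test does not depend on the doctor's payoff.

To see that the rate is sharp, consider the *matching problem*. Here $\theta_i,a_i\in\{0,1\}$ and $u_i=w_i=\mathbf 1\{a_i=\theta_i\}$. Full disclosure is optimal and has margin $1$, and the doctor's loss is the expected number of mistaken decisions.

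**Proposition 2 (The price of avoidance).**

- *If an optimal separate policy has margin $\gamma$, then $L_k\le70\sqrt{nk}/\gamma$.*
- *In the matching problem with the uniform prior, for all $1\le k\le n$,*
$$\tfrac15\sqrt{nk}\le L_k\le\sqrt{2\ln2}\,\sqrt{nk}.$$

*Proof.* See Appendix A.4.

Across problems with a given margin, the worst-case loss per decision therefore vanishes if and only if $k/n\to0$.

The doctor need not know what the patient is afraid of. She can let him choose which expectations to protect.

**Corollary 1 (Private feelings).** *Suppose an optimal separate policy has margin $\gamma$, and the doctor knows nothing about $U$ except that its order is at most $k$. There is a menu of tests such that every patient accepts some test in it, and every test in it gives the doctor at least $W^*-70\sqrt{nk}/\gamma$.*

*Proof.* For each $T$, include the test that Proposition 1 constructs from the optimal policy. ∎

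**Remark 2 (The margin is needed).** Suppose treatment is a best response only when the disease is certain. Let $T$ indicate that the patient has none of the $n$ diseases. A neutral test never rules out this event, so it induces no treatment at all. Full disclosure induces treatment of every disease that is present.

### 3.3 How a Neutral Test Is Built

Let $d(x,y)$ count the coordinates in which $x$ and $y$ differ. The basic task is to replace a profile $x$ by a nearby report $y$ such that $\mathbb E[T(x)\mid y]$ is constant.

The difficulty is that $T$ may take a different value at every profile, and may be dominated by very rare events. The next lemma removes $T$ from the problem. It is enough to be able to steer the report into one of $2^k$ large sets.

**Lemma 2 (From $k$ expectations to $k$ bits).** *Let $(X,P)$ and $(Y,Q)$ be finite probability spaces. Let $\mathcal K$ be a closed convex set of laws on $X\times Y$ with first marginal $P$. Suppose that the following holds.*

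> *For all sets $S_1,\dots,S_{2^k}$ that cover $Y$ and satisfy $Q(S_j)\ge2^{-k}$, and every map $J:X\to\{1,\dots,2^k\}$, some law in $\mathcal K$ has $y\in S_{J(x)}$ almost surely.*

*Then for every $T:X\to\mathbb R^k$, some law in $\mathcal K$ satisfies $\mathbb E[T(x)\mid y]=\mathbb E[T(x)]$.*

When coordinates are independent, a typical profile is close to all $2^k$ sets at once. This gives the following bound. Write $c=\sqrt{2\ln2}<1.18$.

**Lemma 3 (Accurate neutral reports).** *Let $x$ have $m$ independent finite-valued coordinates, and let $T(x)\in\mathbb R^k$. There is a random report $y$ in the same space such that*
$$\mathbb E[T(x)\mid y]=\mathbb E[T(x)]\qquad\text{and}\qquad\mathbb E\,d(x,y)\le c\sqrt{mk}.$$

*Proofs.* See Appendix A.2.

Lemma 3 does not by itself prove Proposition 1. An optimal policy typically leaves the patient indifferent, so a tiny chance of error could overturn a recommendation.

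The test therefore adds follow-up evidence that restores strict incentives. This evidence must itself be made neutral, which introduces new errors. The construction ensures that, in expectation, at most a quarter of the conditions under review need another round. The costs of successive rounds then form a geometric series.

All rounds are internal to the test, and the patient receives a single message. Beyond committing to the test, the doctor makes no promise about later communication and no threat after a refusal.

## 4 Disclosure of Diagnostic Results

Now specialize each condition to the diagnostic model of Chen (2024, Section 6). Write $\theta_i=1$ if disease $i$ is present, which has probability $p_i>0$. The patient treats it when its posterior reaches a threshold $q_i$, the ratio of the cost of treatment to its benefit.

The doctor cares only about health. She loses at most one unit for each disease that is present and untreated, and nothing otherwise.

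With one disease, Chen shows that a sufficiently optimistic patient may be impossible to persuade. With many diseases, the total loss is bounded.

**Proposition 3 (Boundedly many missed treatments).** *Suppose $p_i,q_i\le1-\varepsilon$ for all $i$, where $\varepsilon>0$. For every $T:\Theta\to\mathbb R^k$ there is a neutral test under which*
$$\mathbb E\,\#\{i:\text{disease }i\text{ is present and untreated}\}\le\frac{230\,k}{\varepsilon^2}.$$
*In particular, $L_k\le230k/\varepsilon^2$ for every $n$.*

*Proof.* See Appendix A.5.

No lower bound on prevalence is required, and the menu argument of Corollary 1 applies unchanged.

The linear dependence on $k$ is optimal. Suppose $p_i=p<q_i$ for all $i$, and let $T=(\theta_1,\dots,\theta_k)$. A neutral test leaves the first $k$ diseases untreated, so it misses at least $pk$ treatments in expectation.

The improvement over Proposition 2 comes from false alarms. The test flags almost every disease that is present, together with some that are absent. A flag remains convincing as long as false alarms are a small enough share of flags. The doctor can then obtain neutrality by adjusting the false alarms, and she rarely has to suppress a true finding.

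The patient bears the cost of unnecessary treatments. With preferences (1), he is nevertheless at least as well off after every message as he was before the test.

## 5 The Role of Independence

If all conditions are perfectly correlated, there is effectively one disease and bundling cannot help. The next result identifies the property of the prior that matters.

Consider the matching problem with an arbitrary prior $\mu_0$ on $\{0,1\}^n$. Call $f$ *1-Lipschitz* if $|f(\theta)-f(\theta')|\le d(\theta,\theta')$, and define
$$\Lambda(\mu_0)=\sup_{f\ \text{1-Lipschitz}}\mathbb E\,|f(\theta)-\operatorname{med}f|,$$
where $\operatorname{med}f$ is any median of $f(\theta)$.

**Proposition 4 (Correlated conditions).** *In the matching problem, for every $n$ and every prior,*
$$\Lambda(\mu_0)\le L_1\le\Lambda(\mu_0)+\tfrac12.$$

*Proof.* See Appendix A.6.

Along a sequence of growing panels, the worst-case share of mistakes due to anticipatory utility vanishes if and only if $\Lambda(\mu_0)/n\to0$. This is concentration of measure. It fails, for example, when an unknown common factor shifts the prevalence of a fixed share of the diseases.

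## 6 Conclusion

For a single disease, the doctor must trade the patient's willingness to listen against his willingness to act. Over many independent conditions, she can nearly eliminate this tradeoff by telling him where to act while leaving his overall outlook intact. The cost is of order at most $\sqrt{nk}$ in general, and of order at most $k$ when she only wants diseases to be treated. Both rates are sharp.

The results have three limits. Material payoffs are additive across decisions, although feelings need not be. The constants are not optimized, and the bounds in Propositions 1 and 3 are informative only for large panels. Finally, the tests are obtained from finite convex programs of exponential size, and I do not know whether they can be computed efficiently.

## Appendix A: Proofs

### A.1 Proof of Lemma 1

If the patient accepts every test that is neutral for $T$, then $W(U)\ge W_T$. This gives one inequality.

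For the other, fix $T$ and let
$$U_\ell(\mu)=v(\mu)-\ell\,|\mathbb E_\mu T-\mathbb ET|^2.$$
This patient has order at most $k$. Choose a test that he accepts and that gives the doctor at least $W(U_\ell)-1/\ell$. Let $a$ be the action profile it induces. Since $0\le v\le n$, acceptance and Jensen's inequality give
$$\mathbb E\,\big|\mathbb E[T\mid a]-\mathbb ET\big|^2\le n/\ell.$$

As $\ell\to\infty$, the laws of $(\theta,a)$ converge along a subsequence. Obedience consists of weak linear inequalities, so the limit is obedient. By the last display it is also neutral. Hence $\inf_\ell W(U_\ell)\le W_T$.

For the last claim, let $k=1$ and use $U_\ell(\mu)=\phi(\mathbb E_\mu T+v(\mu)/\ell)$, which has the form (1). Acceptance and Jensen's inequality give
$$\mathbb E\,\phi\big(\mathbb E[T\mid a]+n/\ell\big)\ge\phi(\mathbb ET).$$
In the limit, $\mathbb E\,\phi(\mathbb E[T\mid a])\ge\phi(\mathbb ET)$. Strict concavity forces neutrality, and the same conclusion follows. ∎

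### A.2 Proofs of Lemmas 2 and 3

I use the Yao–Yao theorem in the form proved by Lehec (2009).

> Let $\nu$ be a Borel probability measure on $\mathbb R^k$ that vanishes on every hyperplane. There are a point $o$ and $2^k$ closed convex cones with apex $o$ that cover $\mathbb R^k$, each of measure $2^{-k}$, such that every closed half-space containing $o$ contains one of the cones.

**Proof of Lemma 2.** Normalize $\mathbb ET=0$. The linear map
$$\pi\mapsto\big(\mathbb E_\pi[T(x)\mathbf 1\{y=y'\}]\big)_{y'\in Y}$$
sends $\mathcal K$ to a nonempty compact convex set. The claim is that this set contains zero. If it does not, separation gives $\lambda:Y\to\mathbb R^k$ and $\delta>0$ such that
$$\mathbb E_\pi[\lambda(y)\cdot T(x)]\ge\delta\qquad\text{for all }\pi\in\mathcal K.\tag{3}$$

Choose $\eta>0$ with $\eta\,\mathbb E|T|<\delta$. Let $\nu$ be the law of $\lambda(y)+\xi$, where $y\sim Q$ and $\xi$ is independent and uniform on the ball of radius $\eta$. Take the point $o$ and the cones $C_j$ for $\nu$, and put
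$$S_j=\{y:\operatorname{dist}(\lambda(y),C_j)\le\eta\}.$$
These sets cover $Y$. Also $Q(S_j)\ge2^{-k}$, because $\lambda(y)+\xi\in C_j$ implies $y\in S_j$.

For each $x$, choose $J(x)$ such that
$$C_{J(x)}\subseteq\{z:(z-o)\cdot T(x)\le0\}.$$
By hypothesis, some $\pi\in\mathcal K$ has $y\in S_{J(x)}$ almost surely. Under $\pi$ we have $(\lambda(y)-o)\cdot T(x)\le\eta|T(x)|$. Taking expectations and using $\mathbb ET=0$ contradicts (3). ∎

**Proof of Lemma 3.** Let $P=Q$ be the law of $x$. Let $\mathcal K$ consist of the laws with first marginal $P$ and $\mathbb E\,d(x,y)\le c\sqrt{mk}$. Given $S_j$ and $J$ as in Lemma 2, let $y$ be a point of $S_{J(x)}$ nearest to $x$. It suffices to bound $\mathbb E\max_jf_j$, where $f_j(x)=d(x,S_j)$.

Changing one coordinate changes $f_j$ by at most one. The bounded-differences inequality (McDiarmid, 1989), in its exponential-moment form, therefore gives
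$$\mathbb E\,e^{t(f_j-\mathbb Ef_j)}\le e^{mt^2/8}\qquad\text{for all }t\in\mathbb R.$$

Fix $t>0$. Since $f_j=0$ with probability at least $2^{-k}$, the inequality at $-t$ gives
$$\mathbb Ef_j\le\frac{k\ln2}{t}+\frac{mt}{8}.$$
Summing the inequality at $t$ over $j$ and applying Jensen's inequality gives the same bound for $\mathbb E\max_j(f_j-\mathbb Ef_j)$. At $t=\sqrt{8k\ln2/m}$, the two bounds add up to $c\sqrt{mk}$. ∎

### A.3 Proof of Proposition 1

**Step 1:** Follow-up evidence that creates strict incentives.

Generate each pair $(\theta_i,x_i)$ as follows, independently across $i$. Draw $x_i$ from its marginal distribution. Independently, draw a unit-rate Poisson process $\Pi_i$ on $(0,\infty)$, and let $\sigma_i$ be its first point.

Let $\rho$ and $g$ correspond to $x_i$ as in Definition 3, and put $\bar g=\mathbb E_\rho g$. Draw $\theta_i$ from
$$(1+\bar g-g)\rho\quad\text{if }\sigma_i\le\ln2,\qquad(1-\bar g+g)\rho\quad\text{otherwise}.$$
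Both are probability distributions, and each case has probability $1/2$. Thus $(\theta_i,x_i)$ has its original law.

Let $0\le s\le\ln2$ and $r=1-e^{-s}\le1/2$. For every $a\ne a_i^*(x_i)$,
$$\mathbb E[\Delta_a\mathbf 1\{\sigma_i>s\}\mid x_i]=(1-r-r\bar g)\,\mathbb E_\rho[\Delta_a]+r\,\mathbb E_\rho[g\Delta_a]\ge r\gamma.$$
Dividing by $e^{-s}$ gives
$$\mathbb E[\Delta_a\mid x_i,\ \sigma_i>s]\ge(e^s-1)\gamma\ge\gamma s.\tag{4}$$

**Step 2:** Construction of the test.

Choose $N\ge1$ with $4^N\ge n$. There are rounds $t=0,\dots,N$. Round $t$ has a set $B_t$ of conditions, an input $z^t=(z_i^t)_{i\in B_t}$, and a report $y^t$ of that input. Write $H_t=(y^0,\dots,y^t)$, with $H_{-1}$ empty. Put
$$\delta_i^t=\Pr(y_i^t\ne z_i^t\mid H_t),\qquad D_i^t=\sum_{l\le t}\delta_i^l,$$
where $\delta_i^t=0$ for $i\notin B_t$.

In round $0$, let $B_0=\{1,\dots,n\}$, $z^0=x$ and $s_i^0=0$. For $t\ge1$, let
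$$B_t=\{i:D_i^{t-1}\ge\gamma s_i^{t-1}/2\},\qquad\eta_t=4c\sqrt{k/|B_t|}.$$
If $B_t$ is empty, the round is void and $\eta_t=0$. For $i\notin B_t$, set $s_i^t=s_i^{t-1}$. For $i\in B_t$, set
$$s_i^t=\frac2\gamma\big(D_i^{t-1}+\eta_t\big)>s_i^{t-1},\qquad z_i^t=\mathbf 1\{\Pi_i\text{ has a point in }(s_i^{t-1},s_i^t]\}.$$

Given $H_{t-1}=h$, these intervals are deterministic and lie to the right of all intervals inspected earlier. Hence $z^t$ has a product law $Q_h$ and is conditionally independent of the earlier inputs.

In every round, apply Lemma 3 to $Q_h$ and the statistic
$$T_h(z)=\mathbb E[T(\theta)\mid H_{t-1}=h,\ z^t=z].$$
Let $K_h(y\mid z)$ be the resulting conditional law of the report. Draw $y^t$ from $K_h(\cdot\mid z^t)$ using fresh randomness. Then
$$\mathbb E\Big[\sum_i\delta_i^t\ \Big|\ H_{t-1}\Big]\le c\sqrt{k|B_t|}.\tag{5}$$
The test is $M=H_N$, which takes finitely many values.

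**Step 3:** Neutrality.

Given $(H_{t-1},z^t)$, the report $y^t$ is independent of $\theta$. Therefore
$$\mathbb E[T\mid H_t]=\mathbb E[T_{H_{t-1}}(z^t)\mid H_{t-1},y^t]=\mathbb E[T\mid H_{t-1}],$$
where the second equality is the neutrality in Lemma 3. By induction, $\mathbb E[T\mid M]=\mathbb ET$.

**Step 4:** Obedience.

The probability of a sequence of inputs and reports is
$$\prod_{t=0}^NQ_{H_{t-1}}(z^t)\,K_{H_{t-1}}(y^t\mid z^t).$$
For fixed reports, each input appears in only one factor. Thus $z^t$ has the same law given $M$ as given $H_t$. Let $G_i$ be the event that every report about condition $i$ equals its input. A union bound gives
$$\Pr(G_i^c\mid M)\le D_i^N.$$

Define $B_{N+1}$ by the rule in Step 2. Call $i$ *secure* at message $M$ if

- $i\notin B_{N+1}$,
- $s_i^N\le\ln2$, and
- every report about $i$ in rounds $t\ge1$ equals $0$.

Fix a message at which $i$ is secure, and write $s=s_i^N$ and $D=D_i^N$. Consider any event that specifies all inputs and reports. It is the intersection of an event about the fresh randomness and, for each $j$, an event about $(x_j,\Pi_j)$ alone. By independence, only the event for $j=i$ affects the law of $\theta_i$.

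On $G_i$, that event is $\{x_i=y_i^0,\ \sigma_i>s\}$, because the inspected intervals cover $(0,s]$. Let $\Delta_a$ refer to the recommendation $a_i^*(y_i^0)$. By (4) and $\Delta_a\ge-1$,
$$\mathbb E[\Delta_a\mid M]\ge(1-D)\gamma s-D>0.$$
The last inequality holds because $D<\gamma s/2<1/2$. So $a_i^*(y_i^0)$ is uniquely optimal. If $G_i$ also occurs, this action is $a_i^*(x_i)$.

**Step 5:** Counting the exceptions.

For $t\ge1$, the construction gives $B_{t+1}=\{i\in B_t:\delta_i^t\ge\eta_t\}$. By (5) and Markov's inequality,
$$\mathbb E\big[|B_{t+1}|\ \big|\ H_{t-1}\big]\le|B_t|/4.$$
Hence $\mathbb E|B_t|\le4^{1-t}n$ for $t\ge1$. In particular, $\mathbb E|B_{N+1}|\le1$ and $\sum_{t\ge1}\mathbb E\sqrt{|B_t|}\le2\sqrt n$. It follows that
$$\mathbb E\sum_iD_i^N\le3c\sqrt{nk},\qquad\mathbb E\sum_{t=1}^N\eta_t|B_t|\le8c\sqrt{nk}.$$
Since $s_i^N\le\frac2\gamma\big(D_i^N+\sum_{t=1}^N\eta_t\mathbf 1\{i\in B_t\}\big)$, we obtain
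$$S:=\mathbb E\sum_is_i^N\le\frac{22c}{\gamma}\sqrt{nk}.$$

By Step 4, condition $i$ is counted in the proposition only in one of four cases.

- Some report about $i$ is wrong. The expected number of such $i$ is at most $3c\sqrt{nk}$.
- Some input $z_i^t$ with $t\ge1$ equals $1$. The expected number is at most $S$, since the conditional probability of a point in an interval is at most its length.
- $s_i^N>\ln2$. The expected number is at most $S/\ln2$.
- $i\in B_{N+1}$. The expected number is at most $1$.

The total is at most
$$\Big(3c+22c\Big(1+\frac1{\ln2}\Big)+1\Big)\frac{\sqrt{nk}}{\gamma}<\frac{70}{\gamma}\sqrt{nk}.\qquad∎$$

### A.4 Proof of Proposition 2

**Step 1:** Upper bounds.

Apply Proposition 1 to the optimal policy. Each exception costs the doctor at most one, so $W_T\ge W^*-70\sqrt{nk}/\gamma$ for every $T$.

In the matching problem, apply Lemma 3 with $x=\theta$. A best response makes no more mistakes in expectation than playing $y$, so $W_T\ge W^*-c\sqrt{nk}$. Lemma 1 gives both upper bounds.

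**Step 2:** A lower bound for any prior.

Let $f$ be 1-Lipschitz with median $m$. Put $T_f=\operatorname{sign}(f-m)$ outside $\{f=m\}$. On $\{f=m\}$, give $T_f$ a constant value in $[-1,1]$ such that $\mathbb ET_f=0$. This is possible because $m$ is a median.

Let $a$ be the action profile induced by a test that is neutral for $T_f$. Then $\mathbb E[T_f(\theta)f(a)]=0$, and so
$$\mathbb E\,d(\theta,a)\ge\mathbb E\big[T_f(\theta)\,(f(\theta)-f(a))\big]=\mathbb E|f(\theta)-m|.\tag{6}$$
If $f$ depends only on a block of coordinates, (6) holds with $d$ restricted to that block.

**Step 3:** The uniform prior.

Take $k$ disjoint blocks of size $b=\lfloor n/k\rfloor\ge n/(2k)$. Let $f_j$ count the ones in block $j$, and let $T=(T_{f_1},\dots,T_{f_k})$. By symmetry, $b/2$ is a median of $f_j$.

The variable $Z=2f_j-b$ has $\mathbb EZ^2=b$ and $\mathbb EZ^4\le3b^2$. Hölder's inequality gives
$$\mathbb E|Z|\ge\frac{(\mathbb EZ^2)^{3/2}}{(\mathbb EZ^4)^{1/2}}\ge\sqrt{b/3}.$$
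Summing (6) over the blocks, every neutral test causes at least $k\sqrt{b/12}\ge\sqrt{nk/24}\ge\sqrt{nk}/5$ mistakes in expectation. Lemma 1 completes the proof. ∎

### A.5 Proof of Proposition 3

Put $\kappa=\varepsilon/2$ and $r_i=p_i/(1-\kappa)<1$. A report is a vector $y\in\{0,1\}^n$, where $y_i=1$ flags disease $i$. Let $Q$ be the product of Bernoulli$(r_i)$ laws.

The pair $\omega_i=(\theta_iy_i,\,y_i)$ records a true flag $(1,1)$, a false flag $(0,1)$, or no flag $(0,0)$. Let $R_i$ give these outcomes probabilities $p_i$, $\kappa r_i$ and $1-r_i$, and let $R=\prod_iR_i$. Write $\mathrm{KL}$ for relative entropy, and $\mathrm{kl}(a,b)$ for its value on two Bernoulli laws.

Let $\mathcal K$ be the set of laws of $(\theta,y)$ with first marginal $\mu_0$ such that
$$\mathbb E\,\#\{i:\theta_i>y_i\}\le\frac{6k}{\varepsilon},\qquad\mathrm{KL}(\operatorname{law}(\omega)\,\|\,R)\le\frac{37k}{\varepsilon}.\tag{7}$$
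This set is closed and convex.

**Step 1:** Two inequalities for one disease.

Drop the index $i$. Let $\psi(a,b)=a\ln(a/b)-a+b$. This function is convex in $a$, and it increases as either argument moves away from the other. It satisfies
$$\frac{(a-b)^2}{2\max\{a,b\}}\le\psi(a,b)\le\frac{(a-b)^2}{b},\qquad\psi(a,b)\ge ta-b(e^t-1)\quad(t\in\mathbb R).\tag{8}$$
These follow from Taylor's formula, from $\ln x\le x-1$, and from maximizing over $t$, respectively.

For $p',r'\in[0,1]$, put
$$\Psi=\psi(p',p)+\psi(r',r),\qquad I=\mathrm{kl}(p',p)+\mathrm{kl}(r',r).$$
Then $I\ge\Psi+\psi(1-r',1-r)$.

Use one uniform random variable $\xi$ to set $\theta=\mathbf 1\{\xi\le p'\}$ and $y=\mathbf 1\{\xi\le r'\}$. Then $\Pr(\theta>y)=(p'-r')_+$, and $\omega$ has law
$$R'=\big(\min\{p',r'\},\ (r'-p')_+,\ 1-r'\big).$$
I claim that
$$(p'-r')_+\le\frac{2I}{\kappa},\qquad\mathrm{KL}(R'\|R)\le\frac{13I}{\kappa}.\tag{9}$$

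For the first inequality, let $t=\frac12\ln(r/p)\ge\kappa/2$. Apply the last part of (8) with $t$ to $(p',p)$ and with $-t$ to $(r',r)$. This gives
$$\Psi\ge t(p'-r')+(\sqrt r-\sqrt p)^2\ge t(p'-r').$$

For the second, write $f=r-p=\kappa r$ and $f'=(r'-p')_+$. Then
$$\mathrm{KL}(R'\|R)=\psi(\min\{p',r'\},p)+\psi(f',f)+\psi(1-r',1-r).$$
The first term is at most $\Psi$. This is immediate if $p'\le r'$. If $r'<p'$, monotonicity bounds it by $\psi(p',p)$ when $r'\ge p$, and by $\psi(r',r)$ when $r'<p$. It remains to show that $\psi(f',f)\le12\Psi/\kappa$.

Suppose first that $r'\le3r$. Put $p''=\min\{p',3r\}$. Then $f'=(r'-p'')_+$ and $\psi(p'',p)\le\psi(p',p)$. By (8),
$$\psi(f',f)\le\frac{2(r'-r)^2+2(p''-p)^2}{f}\le\frac{12r\Psi}{f}=\frac{12\Psi}{\kappa}.$$

Suppose next that $r'>3r$. Then $\Psi\ge\psi(r',r)\ge(\ln3-\frac23)r'\ge r'/3$. Since $0\le f'\le r'$, convexity bounds $\psi(f',f)$ by the larger of $\psi(0,f)=f\le\Psi$ and
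$$\psi(r',f)\le\psi(r',r)+r'\ln(1/\kappa)\le\big(1+3\ln(1/\kappa)\big)\Psi\le\frac{3\Psi}{\kappa}.$$
This proves (9).

**Step 2:** The set $\mathcal K$ satisfies the hypothesis of Lemma 2.

Fix sets $S_j$ and a map $J$. First draw $j$ from the law of $J(\theta)$. Then generate $\theta\sim\mu_0(\cdot\mid J=j)$ and $y\sim Q(\cdot\mid S_j)$ one coordinate at a time. At coordinate $i$, use the coupling of Step 1 with a fresh $\xi$ and
$$p_i'=\mu_0(\theta_i=1\mid J=j,\ \theta_{<i}),\qquad r_i'=Q(y_i=1\mid S_j,\ y_{<i}).$$
Then $\theta\sim\mu_0$ and $y\in S_{J(\theta)}$ almost surely.

Let $I_i=\mathrm{kl}(p_i',p_i)+\mathrm{kl}(r_i',r_i)$. The chain rule for relative entropy gives
$$\mathbb E\sum_iI_i=\sum_j\Pr(J=j)\Big(\ln\frac1{\Pr(J=j)}+\ln\frac1{Q(S_j)}\Big)\le2k\ln2.$$
By (9), the expected number of $i$ with $\theta_i>y_i$ is at most $4k\ln2/\kappa\le6k/\varepsilon$.

Next, $\omega_{<i}$ is a function of $(j,\theta_{<i},y_{<i})$. The chain rule, convexity of relative entropy, and (9) therefore give
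$$\mathrm{KL}(\operatorname{law}(\omega)\|R)\le\mathbb E\sum_i\mathrm{KL}(R_i'\|R_i)\le\frac{26k\ln2}{\kappa}\le\frac{37k}{\varepsilon}.$$
Thus the coupling belongs to $\mathcal K$. By Lemma 2, some test $y$ is neutral for $T$ and satisfies (7).

**Step 3:** Almost every flag leads to treatment.

For this test, let $\pi_i(y)=\Pr(\theta_i=1\mid y)$. Under $R$, conditional on $y$, the flags are independently true with probability $1-\kappa$. Relative entropy with respect to a product law is at least the sum of the relative entropies of the marginals. Together with the chain rule, this gives
$$\mathbb E\sum_{i:\,y_i=1}\mathrm{kl}(\pi_i(y),1-\kappa)\le\frac{37k}{\varepsilon}.$$

If a flagged disease is not treated, then $\pi_i(y)\le q_i\le1-2\kappa$. Its term in the sum is at least
$$\psi(2\kappa,\kappa)=(2\ln2-1)\kappa\ge\varepsilon/6.$$
Hence at most $222k/\varepsilon^2$ flagged diseases are untreated in expectation. By (7), at most $6k/\varepsilon$ diseases are present and unflagged in expectation. The sum is at most $230k/\varepsilon^2$. ∎

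### A.6 Proof of Proposition 4

The lower bound follows from (6) and Lemma 1.

For the upper bound, apply Lemma 2 with $k=1$ and $P=Q=\mu_0$. Let $\mathcal K$ be defined by $\mathbb E\,d(\theta,y)\le\Lambda(\mu_0)+\frac12$. Suppose $S_1$ and $S_2$ cover $\{0,1\}^n$ and each has probability at least $1/2$. Define
$$f(\theta)=d(\theta,S_1)-\big(d(\theta,S_2)-1\big)_+.$$

Take two profiles at distance one. If both lie in $S_1$, the first term vanishes at both. Otherwise one of them lies in $S_2$, and the second term vanishes at both. So $f$ is 1-Lipschitz.

Since $f\le0$ on $S_1$ and $f\ge0$ on $S_2$, zero is a median of $f$. Moreover,
$$\max\{d(\theta,S_1),d(\theta,S_2)\}=|f(\theta)|+\mathbf 1\{\theta\notin S_2\}.$$
Reporting a nearest point of $S_{J(\theta)}$ therefore gives $\mathbb E\,d(\theta,y)\le\Lambda(\mu_0)+\frac12$.

By Lemma 2, every real statistic admits a neutral report with this accuracy. The patient's best response does at least as well as following the report, and Lemma 1 gives the result. ∎
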